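\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf k}
\newcommand{\bh}{\mathbf h}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bdy}{\partial}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\SLE}{\mathrm{SLE}}

\title{A short proof of the joint metric and peanosphere scaling limit
of site percolation on random triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne, Holden and Sun proved that a Boltzmann triangulation with critical site
percolation converges to a Brownian disk decorated by space-filling $\SLE_6$, in the
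metric sense and in the peanosphere sense at once. We give a short proof of their
theorem. Like them, we start from the scaling limits of one percolation interface and of
the encoding walk, and we iterate the interface inside its bubbles. Two observations
replace most of the remaining work.
\begin{itemize}
\item The walk is a sum of nonnegative boundary lengths. By Fatou's lemma its limit
dominates the mating-of-trees Brownian motion. The two have the same law, so they are
equal.
\item A sequence of edges either enters ever deeper bubbles or falls between the bubbles
of a single interface. In both cases its limit is forced. This gives uniform convergence
of the space-filling curve without approximating it by other curves.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Overview}

Large random triangulations are discrete models for $\sqrt{8/3}$-Liouville quantum
gravity (LQG), and the interfaces of critical site percolation on them are discrete
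models for $\SLE_6$. Two different limit theorems make this precise.

\medskip
\noindent\textbf{Metric convergence.}
Following the work of Le Gall \cite{LG} and Miermont \cite{Mi} on the sphere, Albenque,
Holden and Sun \cite{AHS} showed that Boltzmann triangulations of a polygon converge to
the Brownian disk of \cite{BM}. Miller and Sheffield \cite{MS} identified this space with
an LQG surface, so it carries $\SLE_6$ curves. Gwynne and Miller \cite{GMperc} proved that
one percolation interface converges to such a curve.

\medskip
\noindent\textbf{Peanosphere convergence.}
A bijection of Bernardi \cite{Ber}, extended by Bernardi, Holden and Sun \cite{BHS},
encodes a percolated triangulation by a lattice walk. The walk records the boundary
lengths along an exploration which visits every edge. It converges to the Brownian motion
that encodes space-filling $\SLE_6$ on LQG in the mating-of-trees theorem of Duplantier,
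Miller and Sheffield \cite{DMS}. See \cite{GKK} for recent work relating the walk to
peeling.

\medskip
Each theorem produces a Brownian disk, and neither says that the two disks are the same.
Gwynne, Holden and Sun \cite{GHS} proved that they are, and that the whole exploration
converges as a curve. Their result is an input to the convergence of the Cardy embedding
\cite{HS}. We know of no proof other than the original one.

\subsection{Main result}

We reprove the main theorem of \cite{GHS}. The precise statement is
Theorem~\ref{thm:main}.

\begin{thm}[{\cite[Theorem 1.2]{GHS}}]
Consider a Boltzmann triangulation with monochromatic boundary and critical site
percolation, whose perimeter tends to infinity. After rescaling, the triangulation with
its space-filling exploration, and the encoding walk, converge jointly in law to a
Brownian disk with a space-filling $\SLE_6$, and the boundary length process of that curve.
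\end{thm}

The applications to loops and pivotal points in \cite[Section 6]{GHS} are not treated
here.

\subsection{Relation to the original proof}

We keep the decomposition into nested interfaces from \cite{GHS}. On the triangular
lattice it goes back to Camia and Newman \cite{CN}. We also keep the idea of
\cite[Section 4.1]{GHS} that the iteration is possible because a disk is determined by
its bubbles and a boundary length process. The published results that we rely on are
Theorems~\ref{thm:sle}--\ref{thm:walk} and the standard facts recalled with them. They
are inputs of \cite{GHS} as well, and none of them relates the walk to the discrete
metric. No lemma of \cite{GHS} is used. The proofs differ in three places.

\begin{enumerate}
\item \emph{The walk.} In \cite{GHS} the bubbles are located in the walk through
ancestor-free times and cone times. Limit theorems for these times are imported from
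\cite{BHS}, and a stable process is then reconstructed from its ordered jumps. We use
Fatou's lemma instead (Section~\ref{sec:walk}), and one combinatorial lemma suffices. The
device of combining an inequality with an equality in law appears in
\cite[Section 4.2]{GHS}, for the times at which bubbles are filled. The point is that it
applies to the whole path.

\item \emph{The curve.} In \cite{GHS} the discrete and continuum curves are approximated
by two-parameter families of discontinuous curves. The errors are controlled by lemmas
that exclude pinch points, approximate triple points, and long strings of small bubbles.
We follow one sequence of edges (Section~\ref{sec:curve}) and need none of these.

\item \emph{The bubbles.} In \cite{GHS} the convergence of the bubbles and of their
inclusion maps is extracted from the proofs in \cite[Section 7]{GMperc}. We derive it
from the statement of the single-interface theorem (Section~\ref{sec:one}). Our
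local isometry argument is of the same kind as the one in \cite{GMperc}.
\end{enumerate}

\subsection*{Outline}

Section~\ref{sec:discrete} defines the discrete explorations. Section~\ref{sec:cont}
recalls the continuum objects and states the theorem. Section~\ref{sec:nested} proves that
the nested interfaces converge. Section~\ref{sec:final} deduces the convergence of the
curve and of the walk.

\subsubsection*{Basic notation}

A multi-index is a word $\bk\in\bigcup_{m\ge0}\N^m$. Its length $|\bk|$ is its generation,
and its children are the words $\bk j$ for $j\in\N$. The running infimum of a function $R$
is $\ul R$. Curves and processes are held constant after their last time. Inequalities
between vectors are coordinatewise.

\section{Discrete preliminaries}\label{sec:discrete}

We describe the exploration of \cite{BHS,GHS} by means of a stack, and then decompose it
along interfaces.

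\subsection{Peeling and the space-filling exploration}

Our triangulations have no loops and have a simple boundary of length $p\ge2$. A single
edge is allowed, with $p=2$. Inner vertices are colored red or blue. The \emph{Boltzmann}
law gives each triangulation of perimeter $p$, rooted at a boundary edge, the weight $2/27$
per inner vertex. The colors are independent and fair.

A \emph{piece} $P=(M,e,f)$ is a triangulation with two boundary edges, the \emph{entrance}
$e$ and the \emph{exit} $f$. They are distinct unless $M$ is a single edge. They divide
the boundary vertices into a left arc, clockwise from $e$, and a right arc. These arcs act
as red and blue boundary conditions. The \emph{type} $(a,b)$ of $P$ lists their numbers of
vertices. The entrance and the type determine the exit. We call $P$ \emph{red} if its type
is $(p-1,1)$ and \emph{blue} if it is $(1,p-1)$. This is how monochromatic boundary
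conditions are encoded in \cite{GHS}.

Suppose $M$ is not a single edge. To \emph{peel} $P$, delete $e$ and let $v$ be the third
vertex of the triangle on $e$.
\begin{itemize}
\item If $v$ is an inner vertex, what remains is a piece $P'$ with exit $f$. Its entrance
is the side of the triangle that makes $v$ a left vertex if $v$ is red, and a right vertex
if $v$ is blue.
\item If $v$ is on the boundary, two triangulations remain, sharing only $v$. Each contains
one side of the triangle, which we take as its entrance. The one containing $f$, with exit
$f$, is $P'$. The other is $P''$, and its exit is its other boundary edge at $v$. Thus
$P''$ is red if $v$ is a left vertex and blue if $v$ is a right vertex.
\end{itemize}

Iterating $P\mapsto P'$ gives pieces $P_i=(M_i,e_i,f)$ for $0\le i\le m$, ending with the
single edge $f$. The edges $e_i$ form the \emph{percolation interface}. The types
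$(a_i,b_i)$ form its \emph{boundary length process}. The pieces $P''$ cut off on the way
are its \emph{bubbles}. At each step one coordinate increases by $1$, or decreases by $q-1$
because a bubble of perimeter $q$ is cut off. Every edge lies on the interface or in exactly
one bubble. Boltzmann weights factorize, so we have the usual Markov property \cite{An}:
given the boundary length process, the bubbles of a Boltzmann piece are independent
Boltzmann triangulations with the prescribed perimeters.

The \emph{space-filling exploration} of $P$ uses a stack, which initially holds only $P$.
At step $i=0,1,\dots$ it visits the entrance $\acute\lambda(i)$ of the top piece. If this
piece is a single edge, it is discarded. Otherwise it is replaced by its $P'$, with its
$P''$ on top if there is one. So once a piece is on top, its edges are visited
consecutively, in the order of its own exploration. Put
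\begin{equation}\label{eq:walk}
\acute{\mathcal Z}(i)=\sum_{\text{pieces in the stack before step }i}\text{type}\ -\ (1,1).
\end{equation}
The pieces in the stack form a chain which makes up the unexplored region, and
$\acute{\mathcal Z}(i)$ counts the edges on its left and right boundaries between
$\acute\lambda(i)$ and $f$. The steps of $\acute{\mathcal Z}$ are $(1,0)$, $(0,1)$ and
$(-1,-1)$. These are the exploration and the walk of \cite[Section 2.2]{GHS}.

\subsection{Nested interfaces}\label{sec:nest-disc}

The interface of a red piece $P=(M,e,f)$ stays near $e$, so we aim it at another exit $g$.
Let $M_i$, $e_i$ and $(a_i,b_i)$ now refer to the interface of $\wh P=(M,e,g)$. Say that the
bubble cut off between times $i$ and $i+1$ is \emph{postponed} if $b_{i+1}<\ul b_i$. A
postponed bubble keeps its entrance, but we give it the type
\begin{equation}\label{eq:post}
(\ul b_i-b_{i+1},\ b_i-\ul b_i+1).
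\end{equation}
The next lemma is a compact form of the target invariance found in \cite{BHS,GHS}.

\begin{lem}\label{lem:stack}
When the exploration of $P$ is about to visit $e_i$, the top piece of the stack is $M_i$,
with entrance $e_i$ and type $(a_i+\ul b_i-1,\ b_i-\ul b_i+1)$. Below it lie the bubbles
postponed so far, the latest uppermost. Thus the exploration follows the interface of
$\wh P$, explores each bubble that is not postponed as soon as it is cut off, and finally
explores the postponed bubbles in reverse order.
\end{lem}

\begin{proof}
Number the right vertices of $(M_i,e_i,g)$ from $1$ to $b_i$, starting at $g$. The claimed
type means that those with number less than $\ul b_i$ are left vertices of the top piece.
This holds for $i=0$, since $P$ has one right vertex. Assume the claim for $i$. Let $f_i$ be
the exit of the top piece and $v$ the third vertex of the triangle on $e_i$.

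Suppose $v$ is not one of the vertices with number less than $\ul b_i$. Then peeling does
not separate $f_i$ from $g$, and it has the same effect for either exit. A bubble, if there
is one, goes on top and is explored at once. Since $\ul b_{i+1}=\ul b_i$, the claim holds
for $i+1$.

Otherwise $v$ has number $b_{i+1}<\ul b_i$, and the bubble is postponed. Its boundary
vertices are numbered $b_{i+1},\dots,b_i$, and it contains $f_i$. So for the top piece it
plays the role of $P'$, and it has type \eqref{eq:post}. The triangulation $M_{i+1}$ plays
the role of $P''$ and goes on top, with $v$ as its only right vertex. Since
$\ul b_{i+1}=b_{i+1}$, the claim holds for $i+1$.

At the end $M_m$ is the single edge $g$, and only the postponed bubbles lie below it.
\end{proof}

Starting from a red piece $P_\emptyset$, we define pieces $P_\bk$, each labelled red, blue
or \emph{dichromatic}. If $P_\bk$ is labelled red and has perimeter $p$, let $\wh P_\bk$ be
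the same triangulation with the same entrance and type
$(\lceil p/2\rceil,\lfloor p/2\rfloor)$. If it is labelled blue, use the mirror image of
this rule and of Lemma~\ref{lem:stack}. If it is labelled dichromatic, let $\wh P_\bk=P_\bk$
and postpone nothing. Let $P_{\bk j}$ be the bubble of $\wh P_\bk$ with the $j$th largest
perimeter, if there is one, with ties broken by time. It is labelled dichromatic if it is
postponed. Otherwise it is labelled red or blue according as it lies to the left or to the
right of the interface.

By Lemma~\ref{lem:stack} we know the stack at the moment when the exploration of $P_\bk$
ends. For each nonempty prefix $\bh j$ of $\bk$, including $\bk$ itself, it contains
\begin{itemize}
\item[(A)] the postponed children of $\bh$ which are cut off before $\bh j$;
\item[(B)] if $\bh j$ is not postponed, the region which the interface of $\bh$ has left
to explore just after it cuts off $\bh j$.
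\end{itemize}
It contains nothing else.

\section{Continuum background and precise statement}\label{sec:cont}

This section fixes the scaling, recalls the limiting objects, and lists the results that we
take from the literature.

\subsection{Topology and scaling}

We use the Gromov--Hausdorff--Prokhorov--uniform (GHPU) topology of \cite{GMuihpq} on
compact metric measure spaces with finitely many curves. A sequence converges if and only
if its terms and its limit can be embedded isometrically in one compact space so that the
sets converge in the Hausdorff distance, the measures weakly, and the curves uniformly.

At scale $n$, each edge is a segment of length $(2n/3)^{-1/4}$ and mass $(3n)^{-1}$.
Boundary lengths and types are multiplied by $(3n/2)^{-1/2}$. Paths of edges are
interpolated to continuous curves, and we ignore errors of one edge. A piece then gives a
space $D^n=(M^n,d^n,\mu^n,\xi^n)$, where $\xi^n$ traces the boundary counterclockwise from
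the entrance at unit speed. Let $\eta^n$ be the interface and $Z^n=(L^n,R^n)$ its rescaled
boundary length process, run at $cn^{3/4}$ steps per unit time. Here $c$ is the constant
required in Theorem~\ref{thm:one}. Write $X^n=(D^n,\eta^n,Z^n)$.

\subsection{Chordal $\SLE_6$ on the Brownian disk}\label{sec:chordal}

Let $D=(H,d,\mu,\xi)$ be the free Brownian disk of perimeter $\ell$ \cite{BM}. It is a
geodesic space homeomorphic to the closed disk, and $\mu(\bdy H)=0$. Geodesics between
interior points avoid the boundary \cite[Lemma 18]{BM}. The law is invariant under reversal
of $\xi$. Changing $\ell$ only rescales $D$, and $\mu(H)$ has density proportional to
$t^{-5/2}e^{-\ell^2/(2t)}$.

By \cite{MS}, $D$ is a $\sqrt{8/3}$-quantum disk whose conformal structure is a function of
$D$. Given $a,b>0$ with $a+b=\ell$, let $\eta$ be an independent chordal $\SLE_6$ from
$\xi(0)$ to $\xi(b)$, in quantum natural time. Let $Z(u)=(L(u),R(u))$ be the lengths of the
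left and right boundary arcs, between $\eta(u)$ and the target, of the domain that remains
at time $u$. Write $X=(D,\eta,Z)$.

The \emph{bubbles} are the components of $H\setminus(\eta\cup\bdy H)$. They are Jordan
domains, they carry all the mass of $H$, and they correspond to the jumps of $Z$. Let $H_j$
be the closed bubble of the $j$th largest jump, and let $\tau_j$ be the time of this jump.
Give $H_j$ the path metric of its interior, extended by continuity, and the restriction of
$\mu$. Let $\xi_j$ trace $\bdy H_j$ counterclockwise by length from $\eta(\tau_j)$. Call the
resulting space $D_j$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{GMsle}, with \cite{MS}}]\label{thm:sle}
Given $Z$, the $D_j$ are independent Brownian disks whose perimeters are the sizes of the
jumps. The process $Z$ stays in $(0,\infty)^2$ until a finite time $\sigma$, when it reaches
$(0,0)$ continuously and $\eta$ reaches its target. On $\{u<\sigma\}$ the law of
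$Z|_{[0,u]}$ is absolutely continuous with respect to that of two independent $3/2$-stable
processes without upward jumps.
\end{thm}

The following standard properties of stable processes therefore hold almost surely. The
jumps have distinct sizes and distinct times, and the jump times of each coordinate are
dense in $[0,\sigma]$. No jump of $R$ starts or ends at the level of the previous infimum.
Each rational level in $(0,b)$ is first crossed by a jump of $R$. The same holds for $L$.

For $0\le h\le L(u)$, let $F(u,h)$ be the point at length $h$ from the target on the left
boundary arc at time $u$. If $u=\tau_j$ is a jump time of $L$, extend $F(u,\cdot)$ to
$[0,L(u-)]$ by $F(u,L(u)+s)=\xi_j(s)$. Then
\begin{equation}\label{eq:tip}
F(0,h)=\xi(b+h),\qquad F(u,L(u))=F(u,L(u-))=\eta(u).
\end{equation}
The curve changes the left arc only at its tip. In other words, for $v\le u$,
\begin{equation}\label{eq:keep}
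F(u,h)=F(v,h)\qquad\text{if }L\ge h\text{ on }[v,u).
\end{equation}

\begin{thm}[{\cite[Theorem 8.3]{GMperc}, with \cite{AHS}}]\label{thm:one}
For Boltzmann pieces whose rescaled types converge to $(a,b)\in(0,\infty)^2$, we have
$X^n\to X$ in law. The topology is GHPU for $(D^n,\eta^n)$ and Skorokhod on $[0,\infty]$ for
$Z^n$.\footnote{Convergence of $Z^n$ on bounded time intervals implies this form. The
conditional expected number of edges of $M_i$ is a nonnegative supermartingale of order
$(a_i+b_i)^2$. So once $Z^n$ is small, it stays small with high probability.}
\end{thm}

\subsection{Space-filling $\SLE_6$ and the mating of trees}

We copy the construction of Section~\ref{sec:nest-disc}. A disk of \emph{type} $(a,b)$ has
perimeter $a+b$, entrance $\xi(0)$ and exit $\xi(b)$. Let $D_\emptyset=D$, labelled red, with
type $(\ell,0)$. In $D_\bk$ draw a conditionally independent $\SLE_6$ from the entrance. Aim
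it at the antipodal boundary point if $D_\bk$ is red or blue, and at the exit if $D_\bk$ is
dichromatic. This gives $X_\bk=(D_\bk,\eta_\bk,Z_\bk)$, and $D_{\bk j}$ is its $j$th bubble,
with underlying set $H_{\bk j}$.

In a red disk, a bubble cut off at time $\tau$ is postponed if $R(\tau)<\ul R(\tau-)$, that
is, if it shares an arc with the right boundary. It is then dichromatic, with type
\[
\bigl(\ul R(\tau-)-R(\tau),\ R(\tau-)-\ul R(\tau-)\bigr)\in(0,\infty)^2 .
\]
In a blue disk the rule is mirrored, and in a dichromatic disk nothing is postponed. Any
other bubble, of perimeter $q$ say, is red with type $(q,0)$ if it lies on the left, and blue
with type $(0,q)$ if it lies on the right.

Let $\eta':[0,\mu(H)]\to H$ be the space-filling $\SLE_6$ loop \cite[Section 4.3]{IG4},
parametrized by area. It has the following description, which is how the limit is defined
in \cite[Section 3.4]{GHS}. It is a continuous curve that fills each $H_\bk$ during an
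interval $[s_\bk,t_\bk]$ of length $\mu(H_\bk)$, going from the entrance to the exit. It
fills the children of $\bk$ in the order of Lemma~\ref{lem:stack}. The curves $\eta_\bk$ are
recovered from $\eta'$ by skipping bubbles.

Let $Z'(t)$ be the left and right boundary lengths of the region not filled at time $t$,
between $\eta'(t)$ and $\xi(0)$, with $\bdy H$ counted on the left. This region is a chain of
disks, and its boundary lengths are the sums of theirs. At time $t_\bk$ the disks are those
listed in (A) and (B). Thus
\begin{equation}\label{eq:sum}
Z'(t_\bk)=\sum_{\text{disks in (A) and (B)}}\text{type}.
\end{equation}
With $(L,R)=Z_\bh$ and $\tau$ the time at which $\bh j$ is cut off, the disk in (B) has type
$(L,R)(\tau)$ if $\bh$ is dichromatic and $(L+\ul R,\,R-\ul R)(\tau)$ if $\bh$ is red. The
blue case is mirrored.

\begin{thm}[{\cite{DMS}, \cite[Theorem 2.1]{MSsph}; see also \cite[Theorem 1.1]{AG}}]
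\label{thm:mating}
The process $Z'$ is a planar Brownian motion with correlation $1/2$, started from $(\ell,0)$
and conditioned to stay in the quadrant until it hits the origin. It almost surely
determines $(D,\eta')$.
\end{thm}

Fix $\ell>0$ and integers $p_n\ge2$ with $(3n/2)^{-1/2}p_n\to\ell$. From now on $P^n$ is a
red Boltzmann piece of perimeter $p_n$. Its rescaled exploration and walk are
\[
\acute\eta^n(t)=\acute\lambda^n(3nt),\qquad
\acute Z^n(t)=(3n/2)^{-1/2}\acute{\mathcal Z}^n(\lfloor 3nt\rfloor).
\]

\begin{thm}[{\cite[Section 7.2]{BHS}, based on \cite{DW}}]\label{thm:walk}
We have $\acute Z^n\to Z'$ in law for the uniform topology.
\end{thm}

We record one consequence of the construction before stating the main theorem.

\begin{lem}\label{lem:shrink}
Almost surely $\sup_{|\bk|=m}\mu(H_\bk)\to0$ as $m\to\infty$. In particular, the times
$t_\bk$ are dense in $[0,\mu(H)]$.
\end{lem}

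\begin{proof}
Call red and blue indices monochromatic. Let $\mathcal A_r$ be the set of monochromatic
indices with exactly $r$ monochromatic proper ancestors, and let
$S_r=\sum_{\bk\in\mathcal A_r}\mu(H_\bk)^{5/4}$. The density of $\mu(H)$ gives
$\E S_0<\infty$. The disks in $\mathcal A_1$ divide the mass of $H$ into several parts, so
$\rho=\E S_1/\E S_0<1$. Given the processes $Z_\bh$ of its proper ancestors, a monochromatic
disk with its descendants is a rescaled, possibly reflected, copy of the whole system. Hence
$\E S_r=\rho^r\,\E S_0$, and $S_r\to0$ almost surely. Children of dichromatic disks are
monochromatic, so every disk of generation $2r$ lies in a disk of $\mathcal A_r$. The last
claim follows because the intervals $[s_\bk,t_\bk]$ of one generation have total length
$\mu(H)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $D^n$ be the rescaled triangulation of $P^n$. Then
\[
\bigl((D^n,\acute\eta^n),\acute Z^n\bigr)\to\bigl((D,\eta'),Z'\bigr)
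\]
in law, for the GHPU topology on the first coordinate and the uniform topology on the second.
\end{thm}

\section{Scaling limit of the nested interfaces}\label{sec:nested}

Let $P^n_\bk$ be the nested pieces of $P^n$, and let $X^n_\bk=(D^n_\bk,\eta^n_\bk,Z^n_\bk)$
be the rescaled version of $\wh P^n_\bk$. If the piece does not exist, use a one-point space.
The aim of this section is the following.

\begin{prop}\label{prop:nested}
We have $(X^n_\bk)_\bk\to(X_\bk)_\bk$ in law for the product topology.
\end{prop}

\subsection{The bubbles of one interface}\label{sec:one}

This subsection is deterministic. Assume that $X^n\to X$, where $X^n$ comes from a piece and
$X$ has the almost sure properties of Section~\ref{sec:chordal}. Assume also that for each
$j$ the $j$th largest bubble $D^n_j=(M^n_j,d^n_j,\mu^n_j,\xi^n_j)$ converges to a space
$\wt D_j$ with the almost sure properties of a Brownian disk. Realize these convergences in
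compact spaces $W$ and $W_j$.

After time changes tending to the identity, both $\eta^n\to\eta$ and $Z^n\to Z$ uniformly on
$[0,\infty]$. For fixed $j$ and large $n$, the bubble $M^n_j$ is then cut off at time
$\tau_j$. The inequalities that decide postponement are strict in the limit. So the label of
each fixed bubble and the filling order of each fixed pair eventually agree with those in
the continuum, and the rescaled types in (A) and (B) converge term by term.

\begin{lem}\label{lem:bubbles}
\begin{enumerate}
\item[(i)] There is a unique isomorphism $\iota_j:\wt D_j\to D_j$, and the inclusions
$M^n_j\subset M^n$ converge to it: if $x_n\in M^n_j$ tends to $x$ in $W_j$, then $x_n$ tends
to $\iota_j(x)$ in $W$.
\item[(ii)] If $x_n\in M^n_{j_n}$ with $j_n\to\infty$, and this bubble is cut off at time
$u_n$, then $d^n(x_n,\eta^n(u_n))\to0$.
\end{enumerate}
\end{lem}

Both parts rest on the convergence of the left and right arcs. We treat the left arc, the
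right one being symmetric. Number its vertices from the exit. Let $F^n(u,h)$ be the vertex
with rescaled number $h$ just before time $u$.

\begin{lem}\label{lem:front}
If $u_n\to u\in[0,\infty]$ and $h_n\to h$, with $h_n\le L^n(u_n-)$, then
$F^n(u_n,h_n)\to F(u,h)$.
\end{lem}

\begin{proof}
Since $L$ has no upward jumps, $h\le L(u-)$. Let $v_n$ be the first time such that
$L^n\ge h_n$ on $[v_n,u_n)$. We may pass to a subsequence along which $v_n\to v$. Then
$L\ge h$ on $[v,u)$ by right-continuity, so $F(u,h)=F(v,h)$ by \eqref{eq:keep}.

If $v_n=0$ along the subsequence, the vertex lies on $\bdy M^n$ and tends to
$\xi(b+h)=F(0,h)$. Otherwise we may assume $v_n>0$. Upward steps of $L^n$ add one vertex, so
$L^n(v_n)=h_n$ and our vertex is the one added at time $v_n$. It therefore tends to
$\eta(v)$. Also $h\in\{L(v-),L(v)\}$, so $\eta(v)=F(v,h)$ by \eqref{eq:tip}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bubbles}]
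(i) For uniqueness, consider the isometries of $D_j$ that fix the boundary pointwise. They
form a compact group. Extend them by the identity to a sphere. By Ker\'ekj\'art\'o's theorem
\cite{Ke,Ko}, a compact group of homeomorphisms of the sphere is conjugate to a subgroup of
$O(3)$. An orthogonal map that fixes a nonempty open subset of the sphere is the identity, so
the group is trivial.

Write $\wt D_j=(\wt H,\wt d,\wt\mu,\wt\xi)$. The inclusions are $1$-Lipschitz, so by the
Arzel\`a--Ascoli argument they have subsequential limits $\iota:\wt H\to H$ in the stated
sense. It suffices to show that each such limit is an isomorphism onto $D_j$. Say the bubble
is on the left. Its boundary vertices are the $F^n(\tau_j,h)$ with
$L^n(\tau_j)\le h\le L^n(\tau_j-)$, in order. So Lemma~\ref{lem:front} gives
$\iota\circ\wt\xi=\xi_j$.

Let $x$ be an interior point of $\wt H$, let $0<3r<\wt d(x,\bdy\wt H)$, and take $x_n\in M^n_j$
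tending to $x$. A path can leave $M^n_j$ only through $\bdy M^n_j$. So for large $n$ the ball
of radius $2r$ about $x_n$ is the same set in $M^n_j$ as in $M^n$, and it avoids
$\eta^n\cup\bdy M^n$. On the ball of radius $r$ the two metrics and the two measures agree.
In the limit, $\iota$ is a measure-preserving isometry from the open ball $B(x,r)$ onto
$B(\iota(x),r)$. No other point is mapped into the latter ball, and
$\iota(x)\notin\eta\cup\bdy H$.

Hence $\iota$ maps the interior of $\wt H$ bijectively onto a connected open set $U$ disjoint
from $\eta\cup\bdy H$. Moreover $\overline U\setminus U=\iota(\bdy\wt H)=\bdy H_j$, which lies
in $\eta\cup\bdy H$. So $U$ is a bubble with boundary $\bdy H_j$, and $\overline U=H_j$. A
bijective local isometry preserves path metrics, and the path metric of the interior of
$\wt H$ is $\wt d$. By continuity $\iota$ is an isometry onto $D_j$. It preserves the measures
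because both boundaries are null.

(ii) We may assume that $x_n\to x$ and $u_n\to u$, and that the bubbles are on the left.
Their perimeters $L^n(u_n-)-L^n(u_n)$ tend to $0$. So if $F^n(u_n,h_n)$ are boundary vertices
of these bubbles, every limit point of $h_n$ is $L(u-)$ or $L(u)$. By Lemma~\ref{lem:front}
and \eqref{eq:tip}, the whole boundary $\bdy M^n_{j_n}$ shrinks to $\eta(u)$.

If $x$ were interior to some $H_j$, the comparison of balls above would put $x_n$ in the
interior of $M^n_j$ for large $n$. This contradicts $j_n\to\infty$. So
$x\in\eta\cup\bdy H$, and $d^n(x_n,\eta^n\cup\bdy M^n)\to0$. Every path from $x_n$ to that set
meets $\bdy M^n_{j_n}$. Hence $x=\eta(u)$.
\end{proof}

\subsection{Iteration}

The Markov property describes one generation at a time. To combine the generations we use the
following fact, whose half-plane analog is in \cite{DMS}. Write $X_{<m}$ for
$(X_\bk)_{|\bk|<m}$, and similarly for other families and ranges.

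\begin{lem}\label{lem:glue}
For each $m\ge1$ there is a measurable function $\Psi_m$ such that almost surely
$X_{<m}=\Psi_m(Z_{<m},D_{=m})$.
\end{lem}

\begin{proof}
Put $G=(Z_{<m},D_{=m})$, which is a function of $X_{<m}$. Given $X_{<m}$, the family
$X_{\ge m}$ is produced by drawing new curves in the disks $D_{=m}$, with labels and targets
read from $Z_{<m}$. So $X_{<m}$ and $X_{\ge m}$ are conditionally independent given $G$.

The pair $(G,X_{\ge m})$ determines all the processes $Z_\bk$, and hence all types and filling
orders. By adding areas it determines $t_\bk$ for $|\bk|\ge m$. By \eqref{eq:sum} and
Lemma~\ref{lem:shrink} it determines $Z'$. By Theorem~\ref{thm:mating} it determines
$(D,\eta')$, and hence $X_{<m}$. Thus the conditional law of $X_{<m}$ given $(G,X_{\ge m})$ is
a point mass. By conditional independence this is also its conditional law given $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nested}]
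We first claim that for every $m$,
\begin{equation}\label{eq:gen}
(Z^n_{<m},X^n_{=m})\to(Z_{<m},X_{=m})\qquad\text{in law}.
\end{equation}
For $m=0$ this is Theorem~\ref{thm:one}. If it holds for $m-1$, then $Z^n_{<m}\to Z_{<m}$ in
law. Given $Z^n_{<m}$, the $\wh P^n_\bk$ of generation $m$ are independent Boltzmann pieces.
Their types are functions of $Z^n_{<m}$, and after rescaling they converge jointly with it to
the continuum ones, whose coordinates are positive. So Theorem~\ref{thm:one} gives the
convergence of the conditional law of $X^n_{=m}$. By Theorem~\ref{thm:sle} the limit is the
conditional law of $X_{=m}$ given $Z_{<m}$. This proves \eqref{eq:gen}.

In particular the family $(X^n_\bk)_\bk$ is tight. Let $(\wt X_\bk)_\bk$ be a subsequential
limit, with $\wt X_\bk=(\wt D_\bk,\wt\eta_\bk,\wt Z_\bk)$. By the Skorokhod representation
theorem and Lemma~\ref{lem:bubbles}(i), $\wt D_{\bk j}$ is almost surely the $j$th bubble of
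$\wt X_\bk$.

Suppose that $\wt X_{<m}$ has the law of $X_{<m}$, as is true for $m=1$. Since $\wt D_{=m}$
consists of its bubbles, Lemma~\ref{lem:glue} gives
$\wt X_{<m}=\Psi_m(\wt Z_{<m},\wt D_{=m})$. So $\wt X_{\le m}$ is obtained from
$(\wt Z_{<m},\wt X_{=m})$ by the same function as in the continuum. By \eqref{eq:gen} it has
the law of $X_{\le m}$. Induction on $m$ completes the proof.
\end{proof}

\section{Scaling limit of the space-filling exploration and its walk}\label{sec:final}

By Proposition~\ref{prop:nested}, Theorem~\ref{thm:walk} and the Skorokhod representation
theorem, every subsequence has a further subsequence along which we can couple so that almost
surely
\[
X^n_\bk\to X_\bk\ \text{ for all }\bk,\qquad \acute Z^n\to Y\ \text{ uniformly},
\]
where $Y$ has the law of $Z'$. Realize the first convergence in a compact space $W_\bk$.
Section~\ref{sec:one} applies to every $X^n_\bk$. The unique maps of
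Lemma~\ref{lem:bubbles}(i) place all the $H_\bk$ inside $H=H_\emptyset$, and so they define
$\eta'$ and $Z'$. Theorem~\ref{thm:main} follows from the next two propositions.

\begin{prop}\label{prop:curve}
Almost surely $\acute\eta^n\to\eta'$ uniformly in $W_\emptyset$.
\end{prop}

\begin{prop}\label{prop:walk}
Almost surely $Y=Z'$.
\end{prop}

Let $[s^n_\bk,t^n_\bk]$ be the interval during which $\acute\eta^n$ explores $P^n_\bk$. Let
$e_n$ be an edge of $P^n_\bk$, visited at time $\theta_n$. Suppose there is a set $J\subset\N$
such that, for each fixed $j$ and all large $n$, the edges of $P^n_{\bk j}$ visited before
$e_n$ are all of them if $j\in J$ and none of them if $j\notin J$. Then
\begin{equation}\label{eq:time}
\theta_n-s^n_\bk\to\sum_{j\in J}\mu(H_{\bk j}).
\end{equation}
Indeed, the masses of the children converge by Lemma~\ref{lem:bubbles}(i), and their limits
add up to the limit $\mu(H_\bk)$ of the total mass. Taking for $e_n$ the entrance of a child,
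we get by induction on $|\bk|$ that
\begin{equation}\label{eq:ends}
s^n_\bk\to s_\bk,\qquad t^n_\bk\to t_\bk .
\end{equation}

\subsection{The curve}\label{sec:curve}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
Let $e_n$ be the edge visited at time $\theta_n$, and suppose that $\theta_n\to\theta$ and
$e_n\to x$ in $W_\emptyset$ along a subsequence. Since $\eta'$ is continuous and the durations
converge, it suffices to show that $x=\eta'(\theta)$. By diagonal extraction we may assume
that, for each $\bk$, the edge $e_n$ is eventually before, eventually in, or eventually after
$P^n_\bk$. The indices for which it is eventually in $P^n_\bk$ form a line of descent.

\emph{Case 1: the line is infinite.} For each $\bk$ on it, Lemma~\ref{lem:bubbles}(i) and
\eqref{eq:ends} give
\[
x\in H_\bk=\eta'([s_\bk,t_\bk]),\qquad \theta\in[s_\bk,t_\bk].
\]
These intervals shrink to $\theta$ by Lemma~\ref{lem:shrink}, so $x=\eta'(\theta)$.

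\emph{Case 2: the line ends at $\bk$.} We work in $W_\bk$, which is enough because the
inclusions converge. Let $J$ be the set of $j$ such that $e_n$ is eventually after
$P^n_{\bk j}$. It is an initial segment of the filling order. By \eqref{eq:time},
\[
\theta=\sup_{j\in J}t_{\bk j},
\]
where the supremum is read as $s_\bk$ if $J$ is empty.

Define a curve $\gamma$ from the entrance of $H_\bk$ to its exit. If $\bk$ is dichromatic, let
$\gamma=\eta_\bk$ on $[0,\infty]$. If $\bk$ is red, let $\gamma$ follow $\eta_\bk$ on
$[0,\infty]$ and then return along the right boundary arc, parametrized by length from the
target. We regard the two time intervals as one compact interval. The blue case is mirrored.

Attach to each child $j$ an interval $[\alpha_j,\beta_j]$ of times of $\gamma$. If the child is
not postponed, this is the single time $\tau_j$ at which it is cut off. If it is postponed,
this is the interval $[R(\tau_j),\ul R(\tau_j-)]$ of the return trip, where $(L,R)=Z_\bk$. Then
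$\gamma(\alpha_j)$ and $\gamma(\beta_j)$ are the entrance and the exit of the child, and the
intervals occur in the filling order. Moreover, $\gamma$ is constant on any open interval that
meets none of them. This is because jump times of children that are not postponed are dense up
to the time when $\eta_\bk$ stops, and the postponed intervals are dense in the return trip.

Define $\gamma^n$, $\alpha^n_j$ and $\beta^n_j$ in the same way for $P^n_\bk$. They converge to
$\gamma$, $\alpha_j$ and $\beta_j$. If $e_n$ is on the interface, let $w_n$ be the time at which
the interface reaches it. Otherwise $e_n$ lies in some child $j_n$, and we put
$w_n=\alpha^n_{j_n}$. In the latter case $j_n\to\infty$, since the line ends at $\bk$. By
Lemma~\ref{lem:bubbles}(ii), the distance from $e_n$ to $\gamma^n(w_n)$ tends to $0$. Passing
to a subsequence with $w_n\to w$, we get $x=\gamma(w)$.

By Lemma~\ref{lem:stack}, eventually $\beta^n_j\le w_n$ if $j\in J$, and $w_n\le\alpha^n_j$ if
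$j\notin J$. Therefore
\[
\beta:=\sup_{j\in J}\beta_j\ \le\ w\ \le\ \inf_{j\notin J}\alpha_j ,
\]
where an empty supremum or infimum is the corresponding end of the time interval. No child is
attached strictly between these bounds, so $x=\gamma(\beta)$. Finally,
$\gamma(\beta_j)=\eta'(t_{\bk j})$ for every $j$, both being the exit of the child. Letting $j$
increase through $J$ in the filling order gives $\gamma(\beta)=\eta'(\theta)$ by continuity. If
$J$ is empty, both points are the entrance of $H_\bk$.
\end{proof}

\subsection{The walk}\label{sec:walk}

\begin{proof}[Proof of Proposition~\ref{prop:walk}]
Fix $\bk\ne\emptyset$. By \eqref{eq:walk}, $\acute Z^n(t^n_\bk)$ is, up to $o(1)$, the sum of
the rescaled types of the pieces in (A) and (B). All the terms are nonnegative. Each term of
the continuum sum \eqref{eq:sum} is the limit of its counterpart in this sum. So Fatou's lemma
and \eqref{eq:ends} give
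\[
Y(t_\bk)\ge Z'(t_\bk).
\]
The times $t_\bk$ are dense in $[0,\mu(H)]$, and both processes are continuous. After time
$\mu(H)$ we have $Z'=0\le Y$. Hence $Y\ge Z'$ at all times. But $Y(t)$ and $Z'(t)$ have the same
law for each $t$, so they are almost surely equal. By continuity, $Y=Z'$ almost surely.
\end{proof}

\end{document}
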